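\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmdom}{Theorem \ref{thm:dom}}
\newtheorem*{thmeq}{Theorem \ref{thm:eq}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}

\title[Domains and the Positive Theory]{Domains and the Positive Theory of Partially Commutative Groups via Britton's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Casals-Ruiz and Kazachkov on a non-abelian directly indecomposable partially commutative group $\GG$. The first says that $\GG$ is a domain. The second is the analogue of Merzlyakov's theorem: the existential variables of a sentence true in $\GG$ can be replaced by words in the preceding universal variables.

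Both proofs use one splitting of $\GG$ as an HNN extension. The only results they quote are Britton's lemma and the description of geodesic words.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the foundations of algebraic geometry and model theory over partially commutative groups, also known as right-angled Artin groups.

In the algebraic geometry over groups of G.~Baumslag, A.~Myasnikov and V.~Remeslennikov \cite{BMR}, domains are the groups without zero divisors: no non-trivial element commutes with all conjugates of a non-trivial element. Over a domain, finite unions of algebraic sets are algebraic. In \cite{CK}, M.~Casals-Ruiz and I.~Kazachkov determine which partially commutative groups have this property.

\begin{thmdom}
The partially commutative groups that are domains are precisely the non-abelian directly indecomposable ones.
\end{thmdom}

Their proof analyses cancellation in conjugates by means of van Kampen diagrams, and relies on the description of centralisers, a conjugacy criterion and the finiteness of the centraliser dimension. The theorem now also follows from a general theory. The groups in question are acylindrically hyperbolic, see \cite{MO}, and M.~Hull and D.~Osin \cite{HO} show that acylindrically hyperbolic groups with trivial finite radical satisfy no non-trivial mixed identity. In Section \ref{sec:dom} we use none of this. We write down five conjugators and check that one of them makes the required commutator conjugate to a reduced expression in an HNN extension.

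The second main result of \cite{CK} extends a theorem of Yu.~Merzlyakov \cite{Merz} on free groups. We state it so as to include both the elimination of quantifiers, where $\Theta$ is an equation, and the lifting of arbitrary sentences, see \cite[Section 7.3]{CK}.

\begin{thmeq}
Let $\GG$ be a non-abelian directly indecomposable partially commutative group and let $\Theta$ be a quantifier-free formula with constants from $\GG$. Suppose that
$$
\GG\models \forall x_1\exists y_1\dots\forall x_k\exists y_k\ \Theta(x_1,y_1,\dots,x_k,y_k).
$$
Then $\Theta(x_1,q_1,\dots,x_k,q_k)$ holds in $\GG\ast F(x_1,\dots,x_k)$ for some elements $q_i\in\GG\ast F(x_1,\dots,x_i)$, $i=1,\dots,k$.
\end{thmeq}

Merzlyakov's result has been generalised to free products by G.~Sacerdote \cite{Sac}, to graph products by V.~Diekert and M.~Lohrey \cite{DL1,DL2}, and to HNN extensions whose associated subgroups have finite intersection by M.~Lohrey and G.~S\'enizergues \cite{LoSe}. The proof in \cite{CK} goes through partition tables, generalised equations and a marking process. Later, M.~Casals-Ruiz, A.~Garreta and J.~de la Nuez Gonz\'alez \cite{CGN} treated groups acting on trees using small cancellation tuples, and S.~Andr\'e and J.~Fruchter \cite{AF} treated $\forall\exists$-sentences over acylindrically hyperbolic groups using the shortening argument.

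The strategy of Section \ref{sec:pos} is Merzlyakov's. One assigns to $x_i$ an element containing many new markers, finds a marker that survives cancellation intact, and replaces it by a variable. The idea of treating this replacement as a map, which respects a given product for all but boundedly many markers, is found in the work of Diekert and Lohrey.

The simplification lies in the choice of markers. Usually they are subwords, or segments of a tree, and much of the work goes into controlling how they overlap and how commuting letters move across them. Our markers are \emph{single syllables} of an HNN extension. They cannot overlap, and a product of two elements involves only three exceptional syllables.

The splitting we use is standard, see \cite{Min}. Words that label a path through the whole non-commutation graph appear in \cite{CK}, and trivial intersections of conjugates of an edge group are exploited in \cite{MO}. The point here is to take for the stable letter a vertex that does not separate the non-commutation graph. The path can then avoid this vertex, so that its label lies in the base group.

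\section{Preliminaries}

\subsection{Partially commutative groups}

Let $\Delta$ be a finite simple graph with non-empty vertex set $A$, whose elements we call letters. The \emph{partially commutative group} with non-commutation graph $\Delta$ is
$$
\GG=\langle A\mid [s,t]=1 \hbox{ whenever } s,t\in A \hbox{ are not adjacent in } \Delta\rangle .
$$
Here $[x,y]=x^{-1}y^{-1}xy$, and we write $x^g=g^{-1}xg$. A letter $s$ \emph{occurs} in a word if $s$ or $s^{-1}$ appears in it. A word is \emph{geodesic} if no shorter word represents the same element.

\begin{theorem}[see \cite{Ser,Green}]\label{thm:geo}
A word is geodesic if and only if it has no subword $e^{-1}ve$ such that $e\in A^{\pm1}$ commutes with every letter of $v$.
\end{theorem}

We call the two ends of such a subword a \emph{cancelling pair}. For $B\subseteq A$, deleting the letters outside $B$ defines a retraction $\GG\to\langle B\rangle$. Hence $\langle B\rangle$ is the partially commutative group given by the full subgraph on $B$, and only letters from $B$ occur in a geodesic word for an element of $\langle B\rangle$.

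\subsection{Algebraic geometry over groups}

For $X=\{x_1,\dots,x_k\}$ put $\GG[X]=\GG\ast F(X)$, where $F(X)$ is the free group on $X$. A homomorphism $\GG[X]\to\GG$ is a \emph{$\GG$-homomorphism} if it fixes $\GG$ pointwise. The group $\GG$ is a \emph{domain} if, whenever $x,y\in\GG$ are non-trivial, $[x,y^g]\neq1$ for some $g\in\GG$.

\section{Reduced Forms}\label{sec:forms}

From now on, except in the statement of Theorem \ref{thm:dom} and the first paragraph of its proof, $\GG$ is non-abelian and directly indecomposable. Thus $\Delta$ is connected and has at least two vertices.

\subsection{Reduced forms in partially commutative groups}

Let $a$ be a leaf of a spanning tree of $\Delta$ and let $b$ be its neighbour in that tree. Then $\Delta\setminus\{a\}$ is connected. Put $H=\langle A\setminus\{a\}\rangle$, and let $C\le H$ be generated by the letters other than $a$ that commute with $a$. The letter $b$ is not among them. By its presentation, $\GG$ is the HNN extension
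$$
\GG=\langle H,a\mid a^{-1}ca=c,\ c\in C\rangle .
$$

A \emph{form} is an expression
$$
h_0a^{\epsilon_1}h_1\cdots a^{\epsilon_r}h_r,\qquad r\ge0,\quad h_i\in H,\quad \epsilon_i=\pm1.
$$
Its \emph{length} is $r$ and its \emph{syllables} are the elements $h_i$. Trivial syllables are omitted in writing. A form is \emph{reduced} if it contains no $a^{\epsilon}ca^{-\epsilon}$ with $c\in C$. Every element has a reduced form, for instance any form of least length.

\begin{theorem}[Britton's Lemma, {\cite[Section IV.2]{LS}}]
A reduced form of positive length represents a non-trivial element.
\end{theorem}

\subsection{Cancellation in a product of two elements}

The next two lemmas are standard and are needed only in Section \ref{sec:pos}. A \emph{slide} replaces a part $(hc)a^{\epsilon}h'$ of a form by $ha^{\epsilon}(ch')$, where $c\in C$. Slides preserve the element represented, the length and the property of being reduced.

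\begin{lemma}\label{lem:slide}
Any two reduced forms $U$, $V$ of an element differ by a sequence of slides.
\end{lemma}
\begin{proof}
If one of them has length zero, then so has the other, by Britton's Lemma applied to $U^{-1}V$, and they coincide. Otherwise write $U=ha^{\epsilon}U'$ and $V=h'a^{\delta}V'$. The form $U'^{-1}a^{-\epsilon}(h^{-1}h')a^{\delta}V'$ represents $1$ and so is not reduced. Hence $\epsilon=\delta$ and $h^{-1}h'\in C$. After a slide we have $h=h'$, and induction applies to $U'$ and $V'$.
\end{proof}

When we write a form as $PhQ$, we mean that $h$ is one of its syllables and that $P$ and $Q$ are the parts, possibly empty, before and after it.

\begin{lemma}\label{lem:prod}
For any $u,v\in\GG$ there are reduced forms
$$
u=PhQ,\qquad v=Q^{-1}h'R,\qquad uv=P(hh')R .
$$
\end{lemma}
\begin{proof}
Reduced forms $u=PhQ$, $v=Q^{-1}h'R$ exist with $Q$ empty. All reduced forms of $u$ have the same length, so we may choose such a pair with $Q$ as long as possible. If $P(hh')R$ is not reduced, then $P=P'a^{\epsilon}$, $R=a^{-\epsilon}R'$ and $c=hh'\in C$. Sliding $c$ in the form of $v$, we obtain reduced forms $u=P'(a^{\epsilon}hQ)$ and $v=(a^{\epsilon}hQ)^{-1}(cR')$. This contradicts the choice of $Q$.
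\end{proof}

\section{Partially Commutative Groups as Domains}\label{sec:dom}

In a free group, if two reduced words begin with $a^{-1}$ and end with $a$, then the commutator of the first with the $b$-conjugate of the second is reduced as written. We show that any two non-trivial elements of $\GG$ can be conjugated into this position.

\subsection{Conjugation}

Fix a path in $\Delta\setminus\{a\}$ that starts and ends at $b$ and visits every vertex, repetitions being allowed. Let $m\in H$ be the product of its successive vertices. If $A=\{a,b\}$, then $m=b$. The exponent sum of $b$ is zero on $C$ and positive on $m$. Therefore the double cosets $Cm^nC$, $n\in\BZ$, are pairwise distinct, and in particular $m\notin C$.

\begin{lemma}\label{lem:m}
If $1\ne c\in C$ and $n\neq0$, then $m^{-n}cm^n\notin C$.
\end{lemma}
\begin{proof}
The assertions for $n$ and $-n$ are equivalent, so let $n>0$. Consecutive letters of the positive word $m^n$ are equal or adjacent in $\Delta$. Write $c$ as a geodesic word, and let $s$ be the first letter of $m^n$ that fails to commute with some letter of $c$. The path starts outside the set of letters of $c$, and it passes a neighbour of this set before entering it. So $s$ exists and does not occur in $c$. If $w$ is the terminal segment of $m^n$ starting at this $s$, then $m^{-n}cm^n=w^{-1}cw$.

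Suppose that the word $w^{-1}cw$ has a cancelling pair. Each of its three factors is geodesic. So, inverting $c$ if necessary, we may assume that one member $e$ of the pair lies in $w$ and the other in $w^{-1}c$. Then $e$ commutes with all the letters of $w$ to its left. This forces them all to equal $e$, so $e=s$. Since $s$ does not occur in $c$, the other member lies in $w^{-1}$. But then $s$ commutes with every letter of $c$, a contradiction.

Thus $w^{-1}cw$ is geodesic. It ends with $b$, so it does not represent an element of $C$.
\end{proof}

\begin{lemma}\label{lem:conj}
Put $u_i=a^ima$ and let $1\neq x\in\GG$. For all but at most two integers $i$, the element $x^{u_i}$ has a reduced form that begins with $a^{-1}$ and ends with $a$.
\end{lemma}
\begin{proof}
Write $x=a^jza^l$, where $j,l\in\BZ$ and $z$ is a reduced form of least possible length. Since $a$ centralises $C$, minimality leaves two cases: either the first and last syllables of $z$ both lie outside $C$, or $z$ is a single syllable in $C$. In the first case
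$$
x^{u_i}=a^{-1}m^{-1}a^{j-i}\,z\,a^{l+i}ma
$$
is reduced whenever $i\notin\{j,-l\}$. In the second case, for every $i$,
$$
x^{u_i}=a^{-1}(m^{-1}z)a^{j+l}ma .
$$
This is reduced if $j+l\neq0$. If $j+l=0$, then $z=x\ne1$, and $a^{-1}(m^{-1}zm)a$ is reduced by Lemma \ref{lem:m}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:dom}
The partially commutative groups that are domains are precisely the non-abelian directly indecomposable ones.
\end{theorem}
\begin{proof}
A non-trivial abelian group is not a domain. Neither is a direct product of two non-trivial groups, as one sees by taking $x$ and $y$ in different factors.

Let $\GG$ be non-abelian and directly indecomposable, and let $x,y\neq1$. By Lemma \ref{lem:conj}, for some $i\in\{0,\dots,4\}$ the elements $x^{u_i}$ and $y^{u_i}$ have reduced forms $U$ and $V$ that begin with $a^{-1}$ and end with $a$. The same is then true of $U^{-1}$ and $V^{-1}$. As $b\notin C$, the form
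$$
[U,V^b]=U^{-1}\,b^{-1}\,V^{-1}\,b\,U\,b^{-1}\,V\,b
$$
is reduced, and so non-trivial by Britton's Lemma. Conjugating by $u_i^{-1}$, we get $[x,y^g]\neq1$ for $g=u_ibu_i^{-1}$.
\end{proof}

\begin{rem}
The five conjugators $u_ibu_i^{-1}$, $0\le i\le4$, do not depend on $x$ and $y$. So the disjunction $x=1\vee y=1$ is equivalent over $\GG$ to an explicit system of five equations. A system of three equations with this property is given in \cite[Section 4.2]{CK}.
\end{rem}

\section{The Positive Theory and Lifting of Sentences}\label{sec:pos}

In this section we construct maps $\GG\to\GG[X]$ that behave like homomorphisms on a prescribed finite set of products. The elements $q_i$ will be the images of witnesses under such a map.

\subsection{Substitutions}

The \emph{weight} of $h\in H$ is $|n|$ if $h\in Cm^nC$, and is $0$ if $h$ lies in none of these double cosets. For $g\in\GG$, let $W(g)$ be the finite set of weights of the syllables in a reduced form of $g$. By Lemma \ref{lem:slide}, it does not depend on the form.

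An element of non-zero weight has a \emph{unique} expression $cm^nc'$ with $c,c'\in C$. Indeed, it determines $n$. If $cm^nc'=dm^nd'$ with $d,d'\in C$, then $m^{-n}(d^{-1}c)m^n\in C$, so $c=d$ by Lemma \ref{lem:m}, and then $c'=d'$.

\begin{defn}
Let $I$ be a set of positive integers and let $t_n\in\GG[X]$ for $n\in I$. Define $\varphi:H\to\GG[X]$ by
$$
\varphi(cm^{\pm n}c')=c\,t_n^{\pm1}c'\qquad(n\in I,\ c,c'\in C),
$$
and by $\varphi(h)=h$ if the weight of $h$ is not in $I$. Extend $\varphi$ to $\GG$ by setting, for a reduced form,
$$
\varphi(h_0a^{\epsilon_1}h_1\cdots a^{\epsilon_r}h_r)=\varphi(h_0)a^{\epsilon_1}\varphi(h_1)\cdots a^{\epsilon_r}\varphi(h_r).
$$
We call the map $\varphi:\GG\to\GG[X]$ an \emph{$I$-substitution}.
\end{defn}

For $h\in H$ and $c,c'\in C$ we have $\varphi(chc')=c\varphi(h)c'$. Hence slides do not change the right-hand side above, and $\varphi$ is well defined by Lemma \ref{lem:slide}. The identity $\varphi(g^{-1})=\varphi(g)^{-1}$ holds on $H$, and therefore on $\GG$. If $W(g)\cap I=\emptyset$, then $\varphi(g)=g$. In particular, $\varphi(1)=1$.

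\begin{lemma}\label{lem:hom}
For any $v_1,\dots,v_l\in\GG$ there is a set $E$ of at most $3l$ integers such that
$$
\varphi(v_1\cdots v_l)=\varphi(v_1)\cdots\varphi(v_l)
$$
for every $I$-substitution $\varphi$ with $I\cap E=\emptyset$.
\end{lemma}
\begin{proof}
For two factors $u,v$, take the forms given by Lemma \ref{lem:prod}, and let $E$ consist of the weights of $h$, $h'$ and $hh'$. If $I\cap E=\emptyset$, then $\varphi$ fixes these three syllables, so
$$
\varphi(u)\varphi(v)=\varphi(P)\,h\,\varphi(Q)\cdot\varphi(Q)^{-1}h'\varphi(R)=\varphi(P)\,hh'\,\varphi(R)=\varphi(uv).
$$
In general, take the union of these sets over the pairs $u=v_1\cdots v_{j-1}$, $v=v_j$, where $2\le j\le l$.
\end{proof}

\subsection{Elimination of quantifiers}

\begin{theorem}\label{thm:eq}
Let $\GG$ be a non-abelian directly indecomposable partially commutative group and let $\Theta$ be a quantifier-free formula with constants from $\GG$. Suppose that
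$$
\GG\models \forall x_1\exists y_1\dots\forall x_k\exists y_k\ \Theta(x_1,y_1,\dots,x_k,y_k).
$$
Then $\Theta(x_1,q_1,\dots,x_k,q_k)$ holds in $\GG[X]$ for some elements $q_i\in\GG[x_1,\dots,x_i]$, $i=1,\dots,k$.
\end{theorem}
\begin{proof}
The formula $\Theta$ is a Boolean combination of equations $S=1$, where each $S$ is a word in the variables, the constants and their inverses. Let $N$ be the total length of these words.

We choose values $g_1,f_1,\dots,g_k,f_k\in\GG$ for $x_1,y_1,\dots,x_k,y_k$ in turn. At step $i$, take a positive integer $d$ that bounds $W(g)$ whenever $g$ is a constant of $\Theta$ or a value already chosen, and put
$$
g_i=m^{d+1}\,a\,m^{d+2}\,a\cdots a\,m^{d+3N+1}.
$$
This form is reduced, so $W(g_i)=\{d+1,\dots,d+3N+1\}$. Let $f_i$ be a value of $y_i$ for which the rest of the sentence remains true. After $k$ steps, $\Theta(g_1,f_1,\dots,g_k,f_k)$ holds in $\GG$.

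Apply Lemma \ref{lem:hom} to each of the products $S(g_1,f_1,\dots,g_k,f_k)$, and let $E$ be the union of the resulting sets. Since $|E|\le3N$, we can pick $n_i\in W(g_i)\setminus E$ for each $i$. Note that $n_1<\dots<n_k$. Write the form above as $g_i=P_im^{n_i}R_i$, and let $\varphi$ be the $\{n_1,\dots,n_k\}$-substitution given by
$$
t_{n_i}=P_i^{-1}x_iR_i^{-1}.
$$
By the choice of the weights:
\begin{enumerate}
\item $\varphi$ fixes the constants of $\Theta$;
\item $\varphi(g_i)=P_it_{n_i}R_i=x_i$, because $n_j\notin W(g_i)$ for $j\neq i$;
\item the element $q_i=\varphi(f_i)$ lies in $\GG[x_1,\dots,x_i]$, because $n_j\notin W(f_i)$ for $j>i$.
\end{enumerate}
As no $n_i$ lies in $E$, for each of the words $S$ we get
$$
\varphi\bigl(S(g_1,f_1,\dots,g_k,f_k)\bigr)=S(x_1,q_1,\dots,x_k,q_k).
$$

The $\GG$-homomorphism $\pi:\GG[X]\to\GG$ defined by $x_i\mapsto g_i$ sends $t_{n_i}$ to $m^{n_i}$. So $\pi\circ\varphi$ is the identity, and $\varphi(g)=1$ if and only if $g=1$. Consequently, each equation $S=1$ holds at $(x_1,q_1,\dots,x_k,q_k)$ if and only if it holds at $(g_1,f_1,\dots,g_k,f_k)$. The same is then true of $\Theta$.
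\end{proof}

\begin{cor}\label{cor:pos}
Let $\Theta$ be quantifier-free and positive, that is, built from equations using only $\wedge$ and $\vee$. The sentence $\forall x_1\exists y_1\dots\forall x_k\exists y_k\,\Theta$ is true in $\GG$ if and only if $\Theta$ has a solution in $\GG[X]$ with $y_i\in\GG[x_1,\dots,x_i]$ for all $i$.
\end{cor}
\begin{proof}
One implication is Theorem \ref{thm:eq}. Conversely, every $\GG$-homomorphism $\GG[X]\to\GG$ preserves the truth of $\Theta$. So such a solution provides witnesses for the $y_i$ that depend only on the values of $x_1,\dots,x_i$.
\end{proof}

\begin{rem}
Corollary \ref{cor:pos} is the reduction from which \cite{CK} deduces that the positive theory of every partially commutative group is decidable. That deduction uses the algorithm of V.~Diekert and A.~Muscholl \cite{DM} for equations with constraints and a separate argument for direct products. We do not reprove or simplify these two ingredients.
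\end{rem}

\end{document}
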